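\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,booktabs,enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\upd}[2]{[#1{\leftarrow}#2]}
\newcommand{\Check}{\mathsf{Check}}
\newcommand{\zero}{\mathbf 0}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}

\title{A Short Proof That Pushdown Reachability Requires\\
$N^2$ Time on Multitape Turing Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balasubramanian and Majumdar recently proved that deterministic multitape Turing machines cannot decide pushdown reachability in time $O(N^{2-\epsilon})$, nor intersection non-emptiness of one pushdown automaton and $k-1$ NFAs in time $O(N^{2k-\epsilon})$. We give a short, self-contained proof of both bounds, for sparse machines over binary alphabets. We read a context-free grammar as a program with registers and simulate a Turing machine in it directly. The simulation rests on two elementary lemmas. A midpoint test turns concatenation into conjunction, and a four-line loop finds the last visit of a head to a cell with almost no extra memory.
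\end{abstract}

\section{Introduction}

Very few natural problems in $\mathsf P$ are known to need super-linear time. Balasubramanian and Majumdar~\cite{BM26} recently added pushdown reachability to the list, with an almost quadratic lower bound on multitape Turing machines. This paper gives a much shorter proof of their result.

Pushdown reachability asks whether a pushdown automaton (PDA) has a run from one given state to another. It is the basic question behind interprocedural program analysis~\cite{RHS95} and the model checking of recursive programs~\cite{BEM97}. The classical algorithms take cubic time, and the known improvements, such as~\cite{Rytter85,Chaudhuri08}, save only polylogarithmic factors.

\paragraph{Lower bounds.}
The usual route to an unconditional polynomial lower bound is to encode a long computation in a small instance and then apply the time hierarchy theorem~\cite{HS65,HS66}. Cook~\cite{Cook71} simulated time $n^k$ by pushdown machines with $O(k\log n)$ bits of auxiliary memory. Adachi, Iwata and Kasai~\cite{AIK84} encoded time $n^k$ in games with $O(k)$ pebbles, and Berkholz~\cite{Berkholz12} transferred their bound to existential pebble games. Bounds of the form $n^{\Omega(k)}$ are also known for the intersection of a PDA with $k$ finite automata~\cite{SW15} and for $k$-dimensional Weisfeiler--Leman equivalence~\cite{OpenAI26}. None of these gives a super-linear bound for a single PDA. The advance of~\cite{BM26} was to encode time $T$ in a PDA of size about $\sqrt T$. We know of no other proof of their bound.

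\paragraph{Our results.}
We reprove both theorems of~\cite{BM26}. Below, $N$ is the size of the input.

\begin{theorem}[Pushdown Reachability]\label{thm:reach}
Let $\epsilon>0$. Pushdown reachability is not decidable in time $O(N^{2-\epsilon})$ on deterministic multitape Turing machines, even for sparse PDAs.
\end{theorem}

\begin{theorem}[One PDA and $k-1$ NFAs]\label{thm:inter}
Let $k\ge1$ and $\epsilon>0$. Whether a PDA and $k-1$ NFAs accept a common word is not decidable in time $O(N^{2k-\epsilon})$ on deterministic multitape Turing machines.
\end{theorem}

\paragraph{Proof Idea: From Turing machines to small grammars.}
Take a context-free grammar whose terminals are commands that edit a vector of $d$ digits in base $m$. The statement ``$A$ derives a word that takes $x$ to $y$'' involves $2d$ digits, although an automaton executing the commands holds only $d$. A production can edit $x$ by prepending a command and $y$ by appending one. So the grammar behaves like a program with $2d$ registers, which is enough to hold a time $t<m^{2d}$. We let $m$ be proportional to the input length and let $d$ be a large constant. A few extra digits then cost only a fixed power of $m$, which we can afford.

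Our program computes the state, the scanned symbols and the head positions at time $t$ by recursion on $t$. This raises two difficulties.

First, a recursive call needs a conjunction, whereas a production $A\to BC$ only splits $(x,y)$ into $(x,v)$ and $(v,y)$ for an unknown $v$. But by comparing distances we can force $v$ to be the midpoint of $x$ and $y$, and then each half can reconstruct the whole pair.

Second, to find a scanned symbol we must search for the last visit to a cell, and a time and a cell together seem to need $4d$ digits. But if the head is far from the cell, we may jump far back in time, and we can choose to land on a round number. The trailing zeros of the time make room for the distance to the cell.

\paragraph{Relation to earlier proofs.}
The overall plan is that of~\cite{BM26}. From that paper we take the idea of letting time and position share one short address, of placing half of the address at each end of a run, and of using convexity for conjunction. We also take from it the way of distributing the state over $k$ automata and of making them sparse.

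The proof in~\cite{BM26} builds a recursive circuit, computes its wiring by Boolean programs, and translates the result into fixed-point equations. It compiles these into PDA procedures, whose runs it analyzes by induction on the stack depth. Conjunction is an eight-stage procedure operating on a progression-free encoding of the address. Here the circuit is replaced by the loop of Lemma~\ref{lem:visit}, and the encoding and the eight stages by Lemma~\ref{lem:and}. The equations and the analysis of runs are not needed, because the stack appears only in the textbook conversion of a grammar into a PDA. Our instances are larger by a fixed power of the input length, which does not affect the theorems.

Several other ingredients are known. The midpoint test is Protocol~1 of Alon and Shraibman~\cite{AS20}, in communication complexity, and its geometry goes back to Behrend~\cite{Behrend46}. Recursion on time is as in Cook's simulation~\cite{Cook71}, and guessing an answer while checking it in a parallel branch is standard for alternating machines~\cite{CKS81}. Attending to distant cells only at round times is the principle behind the simulations in~\cite{HS66,PF79}.

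\section{Preliminaries}\label{sec:prelims}

We follow the conventions of~\cite{BM26}. An \emph{NFA} is a nondeterministic finite automaton with one initial state, in which every transition reads a letter. In a \emph{PDA}, every transition reads a letter and also pushes a given stack letter, pops a given stack letter, or leaves the stack alone. A PDA accepts a word if some run on it leads from the initial state to the single final state, starting and ending with the empty stack. The \emph{size} of a machine counts its states and transitions together. We call a machine \emph{sparse} if it has at most twice as many transitions as states.

For fixed $k\ge1$, an instance of \emph{intersection non-emptiness} consists of a PDA $\A_1$ and NFAs $\A_2,\dots,\A_k$, and asks whether some word is accepted by all of them. \emph{Pushdown reachability} is the case $k=1$.

\begin{theorem}[Main Theorem]\label{thm:main}
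Let $k\ge1$ and $\epsilon>0$, and let $N$ denote the largest size of the machines in an instance. No deterministic multitape Turing machine decides intersection non-emptiness of one PDA and $k-1$ NFAs in time $O(N^{2k-\epsilon})$. This remains true when all machines are sparse and both the input and the stack alphabet are $\{0,1\}$.
\end{theorem}

An instance is written with $O(N\log N)$ bits and $\epsilon$ is arbitrary, so Theorems~\ref{thm:reach} and~\ref{thm:inter} follow. The only result we use without proof is the following case of the time hierarchy theorem.

\begin{theorem}[\cite{HS65,HS66}]\label{thm:hier}
For every integer $r\ge2$, some language is decided by a deterministic multitape Turing machine in time $O(n^r)$, but by none in time $O(n^{r-1})$.
\end{theorem}

Section~\ref{sec:tm} turns a computation into a grammar, Section~\ref{sec:aut} turns the grammar into automata, and Section~\ref{sec:fin} applies Theorem~\ref{thm:hier}. Throughout, $k$, the dimension $d$ and the simulated machine $M$ are fixed. Constant \emph{factors} may depend on them, but \emph{exponents} do so only where this is written.

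\section{From Turing Machines to Register Grammars}\label{sec:tm}

In this section we show how to program with a context-free grammar, and we write a program that simulates a Turing machine.

\subsection{Register Grammars}

Let $m\ge2$, and let $V=\{0,\frac12,1,\frac32,\dots,m-1\}$. A \emph{command} is a triple $(i,a,b)$ with $1\le i\le d$ and $a,b\in V$. It applies to a vector $x\in V^d$ only if $x_i=a$, and it produces the vector $x\upd ib$ in which coordinate $i$ is changed to $b$. A word of commands \emph{takes $x$ to $y$} if applying its commands in order turns $x$ into $y$.

\begin{definition}[Register grammars]
A \emph{register grammar} $G$ of base $m$ and dimension $d$ is a context-free grammar whose terminals are the commands and whose productions have the five forms below. Its size $|G|$ is the total number of terminals, nonterminals and productions. We write $A(x,y)$ if the nonterminal $A$ derives a word that takes $x$ to $y$.
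\end{definition}

\begin{center}
\begin{tabular}{lll}
\toprule
Name & Production & Condition on $(x,y)$\\
\midrule
jump & $A\to B$ & $B(x,y)$\\
edit $x$ & $A\to (i,a,b)\,B$ & $x_i=a$ and $B(x\upd ib,y)$\\
edit $y$ & $A\to B\,(i,b,a)$ & $y_i=a$ and $B(x,y\upd ib)$\\
split & $A\to BC$ & $B(x,v)$ and $C(v,y)$ for some $v\in V^d$\\
stop & $A\to\varepsilon$ & $x=y$\\
\bottomrule
\end{tabular}
\end{center}

Looking at the first step of a derivation, we see that \emph{$A(x,y)$ holds if and only if the condition of some production of $A$ holds}. We can therefore read $G$ as a nondeterministic program. The nonterminals are its \emph{control states}, and the $r:=2d$ coordinates of $x$ and $y$ are its \emph{registers}. It \emph{accepts} from state $A$ with registers $(x,y)$ if $A(x,y)$ holds.

Such a program can read and overwrite any register, using one production for each possible old content. It guesses by choosing among productions. It rejects in a state without productions, and it can accept at will by clearing all registers and stopping. We describe grammars as programs and count their control states afterwards.

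\begin{theorem}\label{thm:grammar}
There is an absolute constant $c$ with the following property. Let $M$ be a deterministic multitape Turing machine running in time $O(n^{2d})$. Given an input $\xi$ of length $n$, we can compute in time $O(n^c)$ a register grammar $G$ of base $m=O(n)$, dimension $d$ and size $O(n^c)$, with a nonterminal $S$, such that $M$ accepts $\xi$ if and only if $S(\zero,\zero)$.
\end{theorem}

The proof has three parts: one for each of the two difficulties named in the introduction, and one for the program itself.

\subsection{Part 1: Conjunction}

\begin{lemma}\label{lem:and}
Let $A,B,C$ be nonterminals. Using $O(m^6)$ productions for $A$ and for fresh nonterminals, we can ensure that for all integer vectors $x,y\in V^d$,
\[
A(x,y)\iff B(x,y)\text{ and }C(x,y),
\]
whatever the productions of the other nonterminals are.
\end{lemma}

\begin{proof}
From $A$, the program proceeds as follows.
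\begin{enumerate}
\item It computes the squared Euclidean distance $D=\|x-y\|^2$ and keeps it in the control state.
\item It splits into $(x,v)$ and $(v,y)$. Both branches remember $D$.
\item The left branch checks that $\|x-v\|^2=D/4$, replaces $v$ by $2v-x$, and jumps to $B$. The right branch checks that $\|v-y\|^2=D/4$, replaces $v$ by $2v-y$, and jumps to $C$. A branch rejects if its check fails or a new coordinate lies outside $V$.
\end{enumerate}
By the identity
\[
\|x-v\|^2+\|v-y\|^2=\tfrac12\|x-y\|^2+2\,\bigl\|v-\tfrac{x+y}2\bigr\|^2,
\]
both checks can succeed only if $v=(x+y)/2$. Conversely, this $v$ lies in $V^d$ and passes both checks. For this $v$ we have $2v-x=y$ and $2v-y=x$, so both branches end up with the registers $(x,y)$. This proves the equivalence.

Steps 1 and 3 are single passes over the coordinates. A control state holds its place in the pass, the number $D$, a partial sum of squares, and one register value. Both $D$ and the partial sum are multiples of $\frac14$ in $[0,dm^2]$. So there are $O(m^5)$ control states, each with $O(m)$ productions.
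\end{proof}

\subsection{Part 2: Finding the Last Visit}

We make the usual assumptions on $M$, which cost at most a constant factor in time. Each tape has cells $0,1,2,\dots$, and its head starts on cell $0$ and moves by $-1$, $0$ or $1$ in each step. The input occupies cells $0,\dots,n-1$ of the first tape. There is one accepting state, and a halting configuration repeats forever.

Let $m=K(n+1)$, where the integer constant $K\ge2$ is so large that $M$ halts in fewer than $m^r$ steps. We write numbers in base $m$, with digit $i$ being the coefficient of $m^i$.

Fix a tape, and let $p(u)$ be the position of its head at time $u$. Fix a time $1\le t<m^r$ and let $\sigma=p(t)-p(t-1)$. The following loop looks for the last visit to cell $p(t)$ before time $t$. It moves a time $s$ backwards and maintains the distance $h$ between that cell and $p(s)$.

\begin{quote}
$s:=t-1$;\quad $h:=|\sigma|$;\\
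\textbf{while} $h>0$ and $s>0$ \textbf{do}
\begin{enumerate}[nosep]
\item $j:=\lfloor\log_m h\rfloor$;
\item $h:=(h+\sigma\,p(s))\bmod m^{j+2}$;
\item $s:=$ the largest multiple of $m^j$ that is smaller than $s$;
\item $h:=(h-\sigma\,p(s))\bmod m^{j+2}$.
\end{enumerate}
\end{quote}

\begin{lemma}\label{lem:visit}
The loop terminates and has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If it ends with $h=0$, then $s$ is the last time before $t$ at which the head is on cell $p(t)$. If it ends with $h>0$, then there is no such time, and $p(t)=h$.
\item It can be carried out one digit at a time, so that $h<m^{r+1}$ and the numbers $s$ and $h$ never have more than $r+3$ nonzero digits in total.
\end{enumerate}
\end{lemma}

\begin{proof}
The loop terminates because $s$ decreases. Since $p(0)=0$, part (a) follows from this invariant, which we claim holds whenever the loop condition is tested:
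\[
h=|p(t)-p(s)|\qquad\text{and}\qquad p(u)\ne p(t)\ \text{ for all } s<u<t .
\]
It holds initially. Suppose an iteration starts with $s$ and $h$, and line~3 produces $s'$. Then $s-s'\le m^j\le h$. In fewer than $h$ steps the head cannot cover the distance $h$, so $p(u)\ne p(t)$ for all $s'<u<t$.

Now consider $\sigma\,(p(t)-p(u))$ as a function of $u$. It equals $1$ at $u=t-1$, because $\sigma\neq0$ if the loop is entered. It changes by at most $1$ per step, and it does not vanish for $s'<u<t$. So it is nonnegative at $u=s$ and at $u=s'$, which gives
\[
|p(t)-p(s')|=h+\sigma\,p(s)-\sigma\,p(s')\le h+m^j<m^{j+2}.
\]
Lines 2 and 4 compute this number modulo $m^{j+2}$, and hence exactly. This proves the invariant.

For (b), note that the first iteration has $j=0$, and that every iteration ends with $m^j\mid s$ and $h<m^{j+2}$. So $j$ grows by at most $1$ from one iteration to the next. Thus at the start of each iteration,
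\begin{quote}
the nonzero digits of $s$ lie in positions $j-1,\dots,r-1$, and those of $h$ lie in positions $0,\dots,j+1$.
\end{quote}
Lines 2 and 4 are additions or subtractions with carry on digits $0,\dots,j+1$ of $h$, and they use one digit of $p(s)$ at a time. Line~3 erases digit $j-1$ of $s$ if $j\ge1$ and this digit is nonzero, and otherwise subtracts $m^j$. None of these operations writes outside the two ranges, which contain at most $(r-j+1)+(j+2)=r+3$ positions. Finally, the invariant gives $h\le t<m^r$ in line~1, so $j+2\le r+1$.
\end{proof}

\subsection{Part 3: The Program}

A \emph{field} is the state of $M$, the symbol under one of its heads, or one of the digits $0,\dots,r-1$ of one of its head positions. (Before time $m^r$, all higher digits of a position are zero.) There are constantly many fields, and each takes $O(m)$ values.

\paragraph{Storage.}
The program has two variables $s$ and $h$, with $r$ and $r+1$ digits. At most $r+3$ of these digits will be nonzero at any moment, and we store only those, using the $r$ registers and three spare places in the control state. The control state also holds a table that lists the positions of the nonzero digits and says where each one is stored. The number of possible tables depends only on $r$.

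The program can thus read and write any digit. The table also tells it whether $s=0$, whether $h=0$, and the value of $\lfloor\log_m h\rfloor$. Outside the gadget of Lemma~\ref{lem:and}, all registers hold integers.

\paragraph{Questions.}
For every field $f$ and value $a$ there is a routine $\Check(f,a)$, meant to satisfy the following.
\begin{enumerate}[label=$(*)$]
\item When started with $s=t<m^r$ and $h=0$, stored in any way, $\Check(f,a)$ accepts if and only if $f$ has the value $a$ at time $t$.
\end{enumerate}
To \emph{ask} for a field $g$, the program guesses a value $b$ and uses Lemma~\ref{lem:and} to continue in two branches, both of which must accept. The first branch sets $h:=0$ and runs $\Check(g,b)$. The second carries on with $s$ and $h$ intact, taking $b$ as the answer.

If $(*)$ holds for the time $s$, then the first branch accepts for the true value $b$ and for no other. So asking has the same effect on acceptance as being told the value of $g$ at time $s$. By asking for the state and all scanned symbols, the program learns the \emph{transition at time $s$}: the next state, the symbols written and the head moves.

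\paragraph{The routine.}
$\Check(f,a)$ computes the value of $f$ at time $t$, and accepts if it equals $a$. For $t=0$ the value is given by the initial configuration. For $t>0$ the routine sets $s:=t-1$, asks for the transition at time $s$, and distinguishes three cases.
\begin{itemize}
\item \emph{$f$ is the state.} The transition gives its value.
\item \emph{$f$ is digit $i$ of a head position.} The routine asks for digits $0,\dots,i$ of that position at time $s$, one after the other, and adds the head move. It keeps only the carry and the current digit.
\item \emph{$f$ is the symbol under a head.} The transition gives the move $\sigma$ of that head. The routine runs the loop of Part~2, asking for the digits of $p(s)$ as it needs them. If the loop ends with $h=0$, it asks for the transition at time $s$, and the value is the symbol that this transition writes on the tape in question. Otherwise the value is the initial content of cell $h$. This is blank unless the tape is the first one and $h<n$, in which case $h$ is a single digit and selects a letter of $\xi$.
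\end{itemize}

\paragraph{Correctness.}
We prove $(*)$ by induction on $t$. Every question concerns a time smaller than $t$, so we may assume that it receives the true answer. The routine is then deterministic and terminates with the true value of $f$; in the third case this is Lemma~\ref{lem:visit}(a). By Lemma~\ref{lem:visit}(b) it never runs out of storage.

The start state $S$ sets $s:=m^r-1$ and $h:=0$, and runs $\Check(\text{state},\text{accepting state})$. By $(*)$, we have $S(\zero,\zero)$ if and only if $M$ accepts $\xi$.

\paragraph{Size.}
Most of a control state ranges over a set of constant size: the program location, the table, $f$, $g$, $j$, $\sigma$, digit positions, a carry, and data about a transition of $M$. Besides these, it holds at most seven values of range $O(m)$, namely $a$, $b$, the three spare digits, and two digits for arithmetic. Nothing accumulates during the recursion, because a new call of $\Check$ inherits only the table and the spare digits from its caller.

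So there are $O(m^7)$ control states outside the gadgets. Each has $O(m)$ productions or starts a gadget with $O(m^6)$ productions, and hence $|G|=O(m^{13})$. To write $G$ down, we enumerate these states. Each needs at most one scan of $\xi$, and each production needs only arithmetic on numbers of $O(\log m)$ bits. Thus $c=14$ suffices, for every $M$ and $d$. This proves Theorem~\ref{thm:grammar}.\qed

\section{From Register Grammars to Intersection Non-Emptiness}\label{sec:aut}

It remains to let a PDA generate the commands and to let $k$ automata execute them.

\begin{theorem}\label{thm:aut}
Let $k$ divide $d$. Given a register grammar $G$ of base $m$ and dimension $d$ and a nonterminal $S$, we can compute a PDA $\A_1$ and NFAs $\A_2,\dots,\A_k$ that accept a common word if and only if $S(\zero,\zero)$. The machines are sparse and their alphabets are $\{0,1\}$. Their sizes, and the time to compute them on a multitape Turing machine, are $O(m^{d/k}|G|^2)$.
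\end{theorem}

\begin{proof}
\emph{Part 1: The PDA.}
Let $\PP$ be the usual top-down PDA of $G$, with an extra input letter $\#$ in place of silent moves. It reads $\#$, pushes $S$ and enters its final state $q$. For each command, a loop at $q$ reads that command and pops it. For each production $A\to\beta$, a cycle through $q$ of at most three $\#$-transitions pops $A$ and pushes $\beta$ from right to left. Accepting runs correspond to leftmost derivations. So deleting $\#$ from the words accepted by $\PP$ gives exactly the words derived from $S$. The size of $\PP$ is $O(|G|)$.

\emph{Part 2: The $k$ automata.}
Divide the $d$ coordinates into $k$ groups of equal size. The automaton $\B_\ell$ holds the coordinates of group $\ell$. Its set of states is $V^{d/k}$, and $\zero$ is its initial and only final state. It executes the commands that concern its group, with no transition when such a command does not apply, and it loops on all other letters.

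A word is accepted by all of $\B_1,\dots,\B_k$ exactly when its commands take $\zero$ to $\zero$. Hence the $k$ machines $\PP\times\B_1,\B_2,\dots,\B_k$ accept a common word if and only if $S(\zero,\zero)$. Each $\B_\ell$ has at most one transition per state and letter, so all $k$ machines have size $O(m^{d/k}|G|)$.

\emph{Part 3: Binary alphabets.}
Give the input and stack letters distinct binary codes of one length $\lambda=O(\log|G|)$, with $\lambda\ge2$. Replace every transition by a path of $\lambda$ transitions through fresh states that reads the code of its letter. If the transition pushes a stack letter, the path pushes its code. If it pops one, the path pops its code in reverse order. Each resulting machine $\A_\ell$ accepts exactly the codes of the words accepted before, so non-emptiness of the intersection is preserved. If there were $\tau$ transitions, there are now $\lambda\tau$ transitions and at least $(\lambda-1)\tau$ states. So $\A_\ell$ is sparse.

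To write the machines down, we run a counter through $V^{d/k}$, and for each value we scan the list of transitions of $\PP$ or the list of letters. Since $|G|\ge m$, all names have $O(\log|G|)$ bits. The time and the sizes are therefore $m^{d/k}|G|\,(\log|G|)^{O(1)}=O(m^{d/k}|G|^2)$.
\end{proof}

\begin{remark}
Reachability is sometimes defined with an arbitrary stack at the end of the run. The construction covers this variant too, if $\PP$ begins by pushing a bottom marker and ends by popping it into a new final state.
\end{remark}

\section{Putting It All Together}\label{sec:fin}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that some machine solves the sparse binary instances in time $O(N^{2k-\epsilon})$. We may assume $\epsilon\le1$. Let $c$ be the constant of Theorem~\ref{thm:grammar}, and let $d$ be a multiple of $k$ with $\epsilon d/k\ge 4ck+1$. By Theorem~\ref{thm:hier}, there is a language $L$ that some machine $M$ decides in time $O(n^{2d})$ and no machine decides in time $O(n^{2d-1})$.

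Given an input of length $n$, Theorems~\ref{thm:grammar} and~\ref{thm:aut} produce an instance that is positive exactly when the input is in $L$. Its size and the time to construct it are $O(n^{d/k+2c})$. We run the assumed machine on this instance. As $2k-\epsilon\ge1$, the total time is $O(n^e)$ for
\[
e=\Bigl(\frac dk+2c\Bigr)(2k-\epsilon)\ \le\ 2d-\frac{\epsilon d}{k}+4ck\ \le\ 2d-1 .
\]
This contradicts the choice of $L$.
\end{proof}

\section{Conclusion}

The exponent $2k$ has a short explanation. A nonterminal relates two vectors, so a grammar computes with twice as many digits as the automata hold, and the automata can share their digits $k$ ways. Lemma~\ref{lem:and} gives the grammar recursion, and Lemma~\ref{lem:visit} shows that one time stamp and a few more digits are enough memory to retrace a computation. The latter lemma depends on heads moving one cell per step, so the argument does not give the same bound for random-access machines.

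\subsection*{AI Methodology}

This paper, including its proofs, was written by an AI system (Claude). The proofs have not been refereed or machine-checked.

\end{document}
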